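\documentclass{llncs}
\usepackage{amsmath}
\let\oldendproof\endproof
\def\endproof{\qed\oldendproof}

\begin{document}
\title{Adjacency Array Positions and their\\ Application to Dynamic Triangle Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Eppstein and Spiro that the triangles of a fully
dynamic graph can be counted in $O(h)$ randomized amortized time per update and $O(mh)$
space, where $m$ is the current number of edges and $h$ is the current $h$-index. We store
the neighbors of each vertex in an unsorted array, and direct each edge away from the
endpoint in whose array it comes earlier. Every outdegree is then at most $2h$, and an
update reverses at most two edges. The resulting algorithm does not compute $h$, does not
classify vertices by degree, and never rebalances. It makes $O(h)$ dictionary operations per
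update in the worst case, so randomization and amortization are confined to its hash tables.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Statistical models of social networks often assign a probability to a graph according to how
many triangles and other small subgraphs it contains. Markov chain methods for sampling from
these models~\cite{Sni} add or remove one edge at a time, and need the new counts after
every step. The number of triangles changes by the number of common neighbors of the two
endpoints of the edge, and the difficulty is to find this number when both endpoints have
large degree.

Eppstein and Spiro~\cite{ES} showed that the cost of doing so can be bounded in terms of the
\emph{$h$-index} of the graph, the largest $h$ for which some $h$ vertices each have $h$ or
more neighbors. This parameter, adapted from bibliometrics~\cite{Hir}, is at most
$\sqrt{2m}$ in a graph with $m$ edges. Their main theorem states that, under insertions and
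deletions of edges and of isolated vertices, the number of triangles can be maintained in
$O(h)$ randomized amortized time per update and $O(mh)$ space, with $h$ measured at the time
of the update. They keep a set of $O(h)$ high-degree vertices, and tabulate the two-edge
paths through all other vertices. Moving a vertex into or out of this set can take
$\Theta(h^2)$ time, and most of their proof goes into making such moves rare: it uses a data
structure for $h$ itself, a second partition that lags behind the first, a system of
fractional credits, and a division of time into epochs. Partitions into high and low degrees
also underlie the $O(\sqrt m)$ amortized bound of Kara et al.~\cite{KNNOZ} and the
extensions to four-vertex subgraphs~\cite{EGST,HHH}. Hanauer et al.~\cite{HHHS} give a
recent comparison of ways to rebalance them.

Another line of work directs the edges so that all outdegrees are small, and keeps track of
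the pairs of vertices that are out-neighbors of a common vertex. Dvo\v{r}\'ak and
T\r{u}ma~\cite{DT} used such pairs (with the directions reversed) to count subgraphs in
graphs of bounded expansion, and Lu and Tao~\cite{LT} used them to count triangles in
amortized time that depends on the arboricity $\alpha$. We count triangles in this same way.
The work then lies in maintaining the orientation, because each reversal of an edge costs
time proportional to the outdegree. The algorithm of Brodal and Fagerberg~\cite{BF} achieves
outdegree $O(\alpha)$, but even its recent and intricate analyses~\cite{HW,MENS} do not
bound the amortized number of reversals by a constant. Directing edges toward the endpoint
of larger degree, as in the static algorithm of Chiba and Nishizeki~\cite{CN}, gives
outdegree at most $h$, as observed by Lin, Soulignac, and Szwarcfiter~\cite{LSS}; however,
one update may then reverse $\Omega(h)$ edges. Antaki, Liu, and Solomon~\cite{ALS} reorient
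the edges at a vertex only after its degree doubles or halves, which again leads to
occasional expensive updates and an amortized analysis.

We replace the comparison of degrees by a comparison of the \emph{positions} of an edge in
the adjacency arrays of its two endpoints. A position is a lower bound on a degree, and this
is enough for a variant of the argument of Lin et al.\ to bound the outdegrees by $2h$.
Unlike degrees, positions hardly ever change: the usual way of deleting from an unsorted
array moves only one entry. Positions are familiar in distributed computing as port numbers,
where they serve to break symmetry~\cite{Suo}, but we are not aware of an earlier use of
them to bound both the outdegrees and the reversals of a dynamic orientation.

Sections~\ref{sec:orient} and~\ref{sec:triangles} contain the whole proof of the theorem of
Eppstein and Spiro. It gives slightly more than their statement, since every single update
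takes $O(h)$ dictionary operations. The later sections, on which the proof does not depend,
recover their results on three-vertex subgraphs, weights, colors, and the maintenance of the
$h$-index of a graph, and improve the space bound to $O(m\alpha)$.

Throughout, graphs are simple and start out empty, and vertex names and counts fit in $O(1)$
machine words. We read $O(h)$ and $O(mh)$ as $O(1)$ when there are no edges. As
in~\cite{ES}, dictionaries are hash tables. These take $O(1)$ expected amortized time per
lookup, insertion, or deletion, and space linear in their current number of
keys~\cite{DKMMRT}.

\section{Orienting Edges by Position}
\label{sec:orient}

We represent the graph by the following information, stored in dictionaries:
\begin{itemize}
\item For each non-isolated vertex $v$, its degree $d_v$ and an array
$A_v[1],\dots,A_v[d_v]$ of its neighbors, in no particular order. The entry $A_v[i]$ is
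stored under the key $(v,i)$.
\item For each ordered pair $(v,w)$ of adjacent vertices, the position $\pi(v,w)$ of $w$ in
$A_v$. Looking up this key also tests whether $v$ and $w$ are adjacent.
\end{itemize}
To insert an edge, we append each endpoint to the array of the other. To delete an edge, we
remove each endpoint from the array of the other, and fill the hole with the last entry of
that array (unless the removed entry was itself the last). In both cases, $d$ and $\pi$ are
brought up to date by $O(1)$ dictionary operations.

We direct the edge $vw$ from $v$ to $w$, written $v\to w$, when
\[
\pi(v,w)<\pi(w,v).
\]
If the two positions are equal, the edge leaves the endpoint with the smaller name. We call
the result the \emph{position orientation}.

\begin{theorem}
\label{thm:orient}
In the position orientation of a graph with $h$-index $h$, every vertex has at most $2h$
out-neighbors. An insertion reverses no edges. A deletion of $uv$ can reverse only the two
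edges that were last in $A_u$ and in $A_v$.
\end{theorem}

\begin{proof}
At most $h$ out-neighbors of a vertex $v$ lie in the first $h$ positions of $A_v$. Any other
out-neighbor $w$ has
\[
d_w\ \ge\ \pi(w,v)\ \ge\ \pi(v,w)\ >\ h,
\]
and at most $h$ vertices have degree greater than $h$, or else the $h$-index would be at
least $h+1$. This proves the first claim. The others hold because the direction of an edge
depends only on its own two positions.
\end{proof}

\section{Counting Triangles}
\label{sec:triangles}

To count triangles, we add three items to the arrays of the previous section:
\begin{itemize}
\item The number $c_3$ of triangles.
\item For each non-isolated vertex $w$, a linked list $L_w$ of its out-neighbors in the
position orientation.
\item A dictionary $P$ giving, for each unordered pair of distinct vertices $u,v$, the
number $P[u,v]$ of lists $L_w$ that contain both of them. Zeros are not stored.
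\end{itemize}
The lists change in only two ways. To \emph{link} an edge $w\to u$, we increment $P[u,v]$
for every $v\in L_w$ and then add $u$ to $L_w$. To \emph{unlink} it, we remove $u$ from
$L_w$ and then decrement $P[u,v]$ for every remaining $v\in L_w$. Each of these keeps $P$
consistent with the lists, using $O(1+|L_w|)$ operations.

\begin{theorem}
\label{thm:triangles}
Under insertions and deletions of edges and of isolated vertices, this structure can be
maintained in $O(mh)$ space with $O(h)$ dictionary operations and $O(h)$ other steps per
update in the worst case, where $m$ and $h$ are the number of edges and the $h$-index at the
time of the update. In particular, the number of triangles can be maintained in $O(h)$
randomized amortized time per update.
\end{theorem}

\begin{proof}
Nothing is stored for an isolated vertex, so only edge updates require work. When $uv$ is
inserted or deleted, $c_3$ rises or falls by the number of common neighbors $w$ of $u$ and
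$v$. Each such $w$ is of exactly one of three kinds:
\begin{itemize}
\item $u\to w$. We count these by scanning $L_u$ and testing adjacency to $v$.
\item $w\to u$ and $v\to w$. We count these by scanning $L_v$ and using $\pi$ to test for an
edge $w\to u$.
\item $w\to u$ and $w\to v$. There are $P[u,v]$ of these.
\end{itemize}
We first update $c_3$ in this way. Next, let $S$ consist of $uv$ and, in the case of a
deletion, the last edges of $A_u$ and $A_v$. We unlink those edges of $S$ that are in the
old graph, update the arrays, and link those edges of $S$ that are in the new graph, in
their new directions. By Theorem~\ref{thm:orient} no edge outside $S$ changes direction, so
the lists, and with them $P$, are again correct.

The update consists of two scans, at most three unlinks, at most two links, and $O(1)$
further operations. At every moment each list is a subset of its old or its new contents, so
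by Theorem~\ref{thm:orient} its length is at most twice the old or the new $h$-index. These
two indexes differ by at most one, because no degree changes by more than one. Hence the
update takes $O(h)$ operations.

Finally, the number of keys in $P$ is at most
$\sum_w\binom{|L_w|}{2}\le h\sum_w|L_w|=hm$, and everything else takes $O(m)$ space.
\end{proof}

Any other dictionary may be substituted for the hash tables. Balanced search trees give
deterministic worst-case time $O(h\log n)$ per update on $n$-vertex graphs, in the same
space. If the vertex set is fixed, as it is in the sampling application, then directly
addressed tables give deterministic worst-case time $O(h)$, with $O(n^2)$ space and
initialization time.

\section{Three-Vertex Subgraphs, Weights, and Colors}
\label{sec:more}

The other three-vertex statistics follow from the triangle count by identities given
in~\cite{ES}. Let $g_i$ be the number of vertex triples that induce exactly $i$ edges, and
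let $p_2=\sum_v\binom{d_v}{2}$ be the number of two-edge paths. Counting the triples, and
the edges, two-edge paths, and triangles within them, gives
\[
g_0+g_1+g_2+g_3=\binom n3,\quad g_1+2g_2+3g_3=m(n-2),\quad g_2+3g_3=p_2,\quad g_3=c_3.
\]
The right-hand sides are the numbers of not necessarily induced three-vertex subgraphs with
zero, one, two, and three edges. An update changes at most two degrees, so $n$, $m$, and
$p_2$ are maintained with $O(1)$ operations, and back substitution yields every $g_i$.

The same authors also consider graphs with edge weights, in which a triangle weighs the
product of the weights of its edges, and graphs with fixed vertex colors. Their changes to
the table of paths apply equally well to ours.

\begin{theorem}
\label{thm:weights}
With unit-cost exact arithmetic, the total weight of the triangles can be maintained with
$O(h)$ operations per update in the worst case. If there are $k$ vertex colors, the number
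of triangles of each color combination can be maintained with $O(h+k)$ operations per update
in the worst case.
\end{theorem}

The proof is in the appendix.

\section{Maintaining the $h$-Index}
\label{sec:hindex}

Although our algorithm has no use for the value of $h$, this value may be wanted as a
statistic in its own right. Since degrees change by only one at a time, it can be read from
the bucketed array that Batagelj and Zaver\v{s}nik~\cite{BZ} use for core decomposition. We
keep the following, in $O(n)$ additional space:
\begin{itemize}
\item An array $Q$ of all the vertices in nonincreasing order of degree, together with the
position of each vertex in $Q$.
\item For each $i\ge1$, the number $n_i$ of vertices of degree at least $i$, if it is
nonzero.
\end{itemize}

\begin{theorem}
\label{thm:hindex}
The $h$-index of a dynamic graph, and a set of $h$ vertices of degree at least $h$, can be
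maintained with $O(1)$ operations per update in the worst case.
\end{theorem}

This proof is also in the appendix.

\section{How Large is the Table of Paths?}
\label{sec:space}

The bound of $hm$ on the size of $P$ is often pessimistic. The \emph{arboricity} $\alpha$ of
a graph is the least number of forests that cover its edges; it never exceeds
$h$~\cite{LSS}. Chiba and Nishizeki~\cite{CN} proved that every graph satisfies
$\sum_{vw\in E}\min(d_v,d_w)\le2\alpha m$, and positions fit this inequality directly.

\begin{theorem}
\label{thm:space}
The structure of Theorem~\ref{thm:triangles} occupies $O(m\alpha)$ space, where $\alpha$ is
the arboricity of the current graph.
\end{theorem}

\begin{proof}
Charge each pair of edges leaving a vertex $w$ to the one that comes later in $A_w$. An edge
$w\to u$ receives fewer than $\pi(w,u)$ charges. We have $\pi(w,u)\le d_w$ and
$\pi(w,u)\le\pi(u,w)\le d_u$, so there are at most $2\alpha m$ pairs in all. Every key of
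$P$ comes from at least one pair.
\end{proof}

For example, a disjoint union of $2h$ stars with $h\ge2$ leaves each has $h$-index $h$ and
arboricity one. We store it in $O(m)$ space, whereas tabulating all two-edge paths through
all but $h$ of the vertices takes $\Theta(mh)$.

\section{Discussion}
\label{sec:discuss}

We have shown that ordinary adjacency arrays already determine an orientation with outdegree
$O(h)$ and $O(1)$ reversals per update, and that the $O(h)$ bound for dynamic triangle
counting follows from it with no accounting argument.

Several questions remain. Can $O(h)$ update time be combined with $O(m)$ space, as
$O(\sqrt m)$ update time can~\cite{KNNOZ}? Can positions replace the degree partitions in
the algorithms for four-vertex subgraphs~\cite{EGST,HHH}, and make their time bounds hold in
the worst case? It would also be interesting to compare the position orientation
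experimentally with the tuned partitioning schemes of~\cite{HHHS}.

\section*{Appendix: Proofs of Theorems~\ref{thm:weights} and~\ref{thm:hindex}}

We start with Theorem~\ref{thm:weights}, on weights and colors.

\begin{proof}
Write $\omega_{uv}$ for the weight of $uv$. Let $P[u,v]$ be the sum of
$\omega_{wu}\omega_{wv}$ over all $w$ whose list contains both $u$ and $v$. Linking and
unlinking now add and subtract these products instead of ones. The triangles on an edge $uv$
weigh $\omega_{uv}$ times the sum of $\omega_{wu}\omega_{wv}$ over the common neighbors $w$.
The two scans supply the terms of this sum for the first two kinds of common neighbor, and
$P[u,v]$ supplies the rest. A change of weight is a deletion followed by an insertion.

For colors, let $P[u,v,c]$ count the vertices $w$ of color $c$ whose list contains both $u$
and $v$. Linking and unlinking still change one counter per list entry. An update of $uv$
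adjusts one total for each common neighbor found by the scans, and one total for each of the
$k$ counters $P[u,v,c]$. In both cases the rest of the proof of
Theorem~\ref{thm:triangles} is unchanged.
\end{proof}

It remains to prove Theorem~\ref{thm:hindex}, on the $h$-index.

\begin{proof}
The vertices of degree $i$ occupy positions $n_{i+1}+1,\dots,n_i$ of $Q$, where $n_0=n$. We
treat the two endpoints of an updated edge one after the other. When the degree of $v$ rises
from $i-1$ to $i$, we swap $v$ with $Q[n_i+1]$ and increment $n_i$. When it falls from $i$
to $i-1$, we swap $v$ with $Q[n_i]$ and decrement $n_i$. A new isolated vertex is appended
to $Q$, and a deleted one is first swapped with the last entry. Each swap is between
vertices of equal old degree, and moves $v$ to the appropriate end of its block, so $Q$
remains sorted.

The sequence $n_1,n_2,\dots$ is nonincreasing, so $n_i\ge i$ holds exactly for
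$i=1,\dots,h$. Thus $h$ is the number of indexes $i\ge1$ with $n_i\ge i$, and whenever some
$n_i$ changes we correct $h$ by testing that one inequality before and after the change. The
first $h$ entries of $Q$ form the required set.
\end{proof}

\end{document}
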